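# High-SNR Capacity of Bandlimited MIMO Phase-Noise Channels in Continuous Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the usual symbol-rate model, oscillator phase noise removes half of the capacity prelog of a single-antenna link, and even more when each antenna of a square array has its own oscillator. We study the underlying waveform channel, with bandlimited inputs, continuous-time Wiener phase noise, $M$ transmit antennas, and $N$ receive antennas.

We show that the loss disappears. For almost every channel matrix, the capacity is at least $\min\{M,N\}\ln\rho-O(1)$, where $\rho$ is the SNR, even if all $M+N$ oscillators are independent. For $M\le N$ it equals $M\ln\rho+O(1)$. In particular, the single-antenna prelog is $1$, whereas the best prelog previously known to be achievable over a waveform channel with Wiener phase noise was $3/4$. For two transmit antennas and independent oscillators, we determine the prelog for every channel matrix. The $2\times1$ downlink has prelog $5/3$, which exceeds the prelog without phase noise. A $2\times2$ unitary channel without zero entries has prelog $11/6$, so the exceptional set of matrices cannot be removed.

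## I. Introduction

Oscillator phase noise limits the throughput of links that operate at high signal-to-noise ratio (SNR). Most capacity results concern a discrete-time model in which the phase is frozen over each symbol. For this model, Lapidoth [2] proved that the single-input single-output (SISO) capacity grows as $\frac12\ln\rho$. Khanzadi, Durisi, and Eriksson [1] found the same growth when one end has several antennas, whether these are driven by a common local oscillator (CLO) or by separate local oscillators (SLO). They also showed that the second-order term favors SLO on the uplink and CLO on the downlink.

The outlook is worse for multiple-input multiple-output (MIMO) links with SLO at both ends. Following Durisi, Tarable, and Koch [3], Yang and Shamai [4] bounded the prelog of a generic channel by $\frac12\min\{M,(N-2)^++1\}$. A $2\times2$ link thus has prelog $1/2$ instead of $2$.

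A physical oscillator also drifts within a symbol, and [1] leaves open what the prelog is in that case. Ghozlan and Kramer [5] showed that oversampling yields prelog $3/4$ in an approximate model. Barletta and Kramer [6] extended this to the waveform channel. Barletta and Rini [7] proved that $3/4$ is optimal in the approximate model. These results assume one antenna and rectangular pulses. To our knowledge, the prelog under a bandwidth constraint has been open even for one antenna.

*Contributions.* We consider the waveform channel with arbitrary bandlimited inputs. Our findings are as follows.

- With a CLO at the transmitter, the capacity is $\operatorname{rank}(\mathbf H)\ln\rho+O(1)$ for every channel matrix $\mathbf H$ (Theorem 1).
- With SLO at both ends, the full multiplexing gain $\min\{M,N\}$ is achievable, with a bounded rate loss, for almost every $\mathbf H$ (Theorem 2).
- With SLO at both ends and two interfering transmit antennas, the prelog is $5/3$, $11/6$, or $2$, according to an explicit criterion (Theorem 3).

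Our signals carry information in their intensity. That the intensity of a bandlimited signal retains all of its degrees of freedom is known from optical direct detection [8]–[10]. There, however, signal and noise share the same band or signal space, which phase noise does not permit. A prelog gain from oversampling was shown for block fading in [11]. The use of Bézout's theorem with an expected log-Jacobian comes from work on noncoherent fading [12].

*Notation.* The superscript $*$ denotes conjugate transposition, and $j=\sqrt{-1}$. For a vector $u$, $|u|^2$ is taken entrywise and $\|u\|$ is the Euclidean norm. We write $h(\cdot)$ for differential entropy, $H(\cdot)$ for entropy, and $\ln^-a=\max\{0,-\ln a\}$. The letter $K$ denotes positive constants that may change from line to line. They never depend on $\rho$, on the transmission time $T$, or on the realization of the input.

## II. The Waveform Channel

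The receiver observes, for $0\le t\le T$,

$$
dy(t)=\sqrt\rho\,\Theta(t)\,\mathbf H\,\Phi(t)\,x(t)\,dt+dw(t). \tag{1}
$$

Here, $\mathbf H=[h_{im}]\in\mathbb C^{N\times M}$ is deterministic and known at both ends. The entries of $w$ are independent complex Wiener processes with $\mathbb E|w_i(t)|^2=t$. The matrices $\Theta=\operatorname{diag}(e^{j\theta_i})$ and $\Phi=\operatorname{diag}(e^{j\phi_m})$ contain the receive and transmit phase noise.

The phase of each oscillator is a Wiener process with a fixed positive diffusion coefficient and an initial value uniform on $[0,2\pi)$. The oscillators, $w$, and $x$ are mutually independent. At each end, the antennas either share one oscillator (CLO) or have one each (SLO).

The input $x\in L^2(\mathbb R;\mathbb C^M)$ has its spectrum in $[-1/2,1/2]$ and satisfies $\mathbb E\int_{\mathbb R}\|x(t)\|^2dt\le T$. As in [1], [4], and [5], capacity is defined through mutual information:

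$$
C(\rho)=\lim_{T\to\infty}\frac1T\sup I(x;y),\qquad \eta=\lim_{\rho\to\infty}\frac{C(\rho)}{\ln\rho}. \tag{2}
$$

Our lower bounds hold for the limit inferior in $T$, and our upper bounds for the limit superior. The supremum in (2) is nondecreasing in $T$ and in $\rho$. We may therefore restrict $T$ to the multiples of a fixed integer and, when computing $\eta$, restrict $\rho$ to a geometric sequence.

For $M=N=1$, $\mathbf H=1$, and no phase noise, (2) is Shannon's capacity $\ln(1+\rho)$ [13, Ch. 8]. If all phases are revealed to the receiver, (1) becomes a degraded version of $M$ parallel Gaussian channels with gain $\|\mathbf H\|$. Hence,

$$
C(\rho)\le M\ln\bigl(1+\rho\|\mathbf H\|^2/M\bigr). \tag{3}
$$

## III. Full Multiplexing Gain

### A. Common Local Oscillator at One End

**Theorem 1.** *If the transmitter uses a CLO, then, for every $\mathbf H$ and either receiver configuration,*

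$$
C(\rho)=\operatorname{rank}(\mathbf H)\ln\rho+O(1),\qquad\rho\to\infty.
$$

*If the receiver uses a CLO, then $C(\rho)\ge\operatorname{rank}(\mathbf H)\ln\rho-O(1)$.*

*Proof:* See Appendix A.

*Remark 1.* Theorem 1 gives $\eta=1$ for the SISO channel, for both uplink channels of [1], and for the CLO downlink. This does not conflict with the converse in [7]. The intensity of a rectangular pulse carries one real number per symbol. The intensity of a signal of bandwidth one carries two real numbers per unit time.

### B. Separate Local Oscillators at Both Ends

For a square matrix $\mathbf H\in\mathbb C^{M\times M}$, let

$$
\Xi(u)=\bigl(|u|^2,|\mathbf Hu|^2\bigr)\in\mathbb R^{2M},\qquad u\in\mathbb C^M.
$$

Since $\Xi$ is invariant under a common rotation of the entries of $u$, its differential has rank at most $2M-1$. Where the rank is $2M-1$, the range has a normal vector $(c,\lambda)\in\mathbb R^M\times\mathbb R^M$, unique up to scaling. We call $\mathbf H$ *regular* if there are $M$ such points, all with the same strictly positive vector $|u|^2$, whose vectors $c$ are linearly independent.

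**Theorem 2.** *Let both ends use SLO. If $\mathbf H$ has a regular $R\times R$ submatrix, then $C(\rho)\ge R\ln\rho-O(1)$. Every square matrix outside the zero set of a nonzero real polynomial is regular. Consequently, for almost every $\mathbf H\in\mathbb C^{N\times M}$,*

$$
C(\rho)\ge\min\{M,N\}\ln\rho-O(1),
$$

*and, if $M\le N$,*

$$
C(\rho)=M\ln\rho+O(1).
$$

*Proof:* See Appendix B.

*Remark 2.* The lower bounds use peak-limited inputs and an integrate-and-dump receiver with $\lceil\sqrt\rho\rceil$ samples per unit time. This is the order of sampling rate used in [5] and [6] to obtain $3/4$.

### C. Discussion

Let $M=N$. At each instant, the phase noise moves the received vector in $2M-1$ of its $2M$ real dimensions. Only one relation between the transmitted and the received intensities survives. In the symbol-rate model, this is one equation per symbol.

In continuous time, the relation holds at every instant, while the transmitted intensities contain only $2M$ real unknowns per unit time. Moreover, the relative transmit phases keep changing the coefficients of the relation. For a regular matrix, they change enough to determine all the unknowns.

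## IV. Two Transmit Antennas

We next let $M=2$ and treat every $N$ and every $\mathbf H$. Set $z_i=h_{i1}h_{i2}^*$. If all $z_i$ vanish, the channel splits into parallel uplink channels, and $\eta$ is the number of nonzero columns of $\mathbf H$ by Theorem 1 and (3). The next theorem covers all other matrices.

**Theorem 3.** *Let $M=2$, let both ends use SLO, and assume that some $z_i\ne0$. If the $z_i$ span $\mathbb C$ over $\mathbb R$, then $\eta=2$. Otherwise, let $D$ be the largest number of pairwise nonproportional nonzero rows of $\mathbf H$. Then*

$$
\eta=\begin{cases}5/3,&D=1,\\ 11/6,&D=2,\\ 2,&D\ge3.\end{cases}
$$

*Proof:* See Appendix C.

*Remark 3.* The $2\times1$ downlink with nonzero gains has $D=1$. Its prelog is $5/3$ with SLO and $1$ with a CLO, which reverses the ordering found in [1] for the symbol-rate model. The gain is possible because the band limit applies to the modulator output. The oscillators broaden the radiated spectrum and act as independent spreading waveforms.

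*Remark 4.* A $2\times2$ unitary matrix without zero entries has $z_2=-z_1$ and $D=2$. The orthogonal line-of-sight link therefore has prelog $11/6$, although almost every perturbation of it has prelog $2$.

The exponents have a simple heuristic explanation. The intensity at one receive antenna moves between two envelopes, which it touches when the two signals are in phase or in antiphase. Near a contact, a phase excursion of size $\kappa$ lasts about $\kappa^2$ and changes the intensity by about $\kappa^2$. It is just detectable when $\rho\kappa^6=1$. There are about $1/\kappa$ such excursions per unit time, so each envelope can be located to within $\kappa^{5/2}=\rho^{-5/12}$.

Four real unknowns per unit time at this accuracy give $5/3$. When $D=2$, a conservation law improves two of them to accuracy $\rho^{-1/2}$, which gives $11/6$.

## V. Conclusions

For bandlimited inputs and an oversampling receiver, Wiener phase noise does not reduce the multiplexing gain of a generic MIMO channel, whether the oscillators are common or separate. With two transmit antennas, separate oscillators can move the prelog either above or below that of the channel without phase noise.

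These results are asymptotic, and they require a receiver bandwidth that grows with the SNR. We have not determined the $O(1)$ terms. For $M\ge3$ and SLO at the transmitter, the exact prelog remains open when $M>N$ and for general nonregular matrices.

## Appendix A: Proof of Theorem 1

We first construct an input and a receiver, and then prove a general lower bound. Both are used again in Appendices B and C.

### A. Input and Receiver

Let $T$ be an integer. Let $\mathcal P\subset L^2[0,T]$ be the space of real trigonometric polynomials of period $T$ and degree at most $T-1$. Its dimension is $d_1=2T-1$, and we set $d=Md_1$. Let $\Pi$ be the orthogonal projection onto $\mathcal P$, applied entrywise. An orthonormal basis $\{e_l\}$ of $\mathcal P$ satisfies $\sum_le_l(t)^2=d_1/T\le2$. Differential entropies refer to orthonormal coordinates.

Fix a positive vector $p^\circ$ with $\sum_mp_m^\circ\le1/2$ and a number $0<\delta_0\le\min_mp^\circ_m/2$. Following Shannon's construction for peak-limited signals [14, Sec. 26], let

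$$
p_m(t)=p_m^\circ+\frac{\delta_0}{d_1}\sum_{k=1}^{d_1}a_{mk}\,F\Bigl(t-\frac{kT}{d_1}\Bigr),\qquad F(t)=\sum_{|l|<T}\Bigl(1-\frac{|l|}T\Bigr)e^{j2\pi lt/T},
$$

where the $a_{mk}$ are independent and uniform on $[-1,1]$. The Fejér kernel $F$ is nonnegative and its $d_1$ translates sum to $d_1$. Hence $|p_m(t)-p_m^\circ|\le\delta_0$ for all $m$ and $t$. We call an element of $\mathcal P^M$ with this property *admissible*.

The map from $(a_{mk})_k$ to $p_m-p_m^\circ$ has singular values $\delta_0\sqrt{T/d_1}\,(1-|l|/T)$. Since $\prod_l(1-|l|/T)=(T!/T^T)^2\ge e^{-2T}$,

$$
h(p)\ge-KT. \tag{4}
$$

By the Fejér–Riesz theorem and a frequency shift, $p=|s|^2$, where the frequencies of $s$ are at most $(T-1)/(2T)$ in modulus. We transmit

$$
x(t)=g(t)s(t),\qquad g(t)=\frac{\sin\pi(t/T-1/2)}{\pi(t/T-1/2)}.
$$

The spectrum of $g$ lies in $[-1/(2T),1/(2T)]$, and $\int g^2=T$. Thus $x$ satisfies the input constraints. Furthermore, $g\ge2/\pi$ on $[0,T]$.

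Let $u=\Phi s$ and $v=\Theta\mathbf Hu$. By Bernstein's inequality, $p$ and $s$ have bounded derivatives. Therefore,

$$
\|v(t)\|\le K,\qquad \mathbb E\|v(t)-v(t')\|^4\le K|t-t'|^2. \tag{5}
$$

Let $\rho\ge1$ and $\varepsilon=1/\lceil\sqrt\rho\rceil$. Divide $[0,T]$ into sampling intervals $I$ of length $\varepsilon$. The receiver computes the step function

$$
Y(t)=\frac1{\varepsilon\sqrt\rho}\int_I\frac{dy}{g}=\bar v(t)+Z(t),\qquad t\in I.
$$

Here, $\bar v$ is the average of $v$ over $I$. The noise $Z$ is Gaussian, independent across intervals, and has variance at most $K\varepsilon$.

### B. A General Lower Bound

Below, "polynomial" means a fixed real polynomial in $(p,\operatorname{Re}v,\operatorname{Im}v)$.

**Lemma 1.** *If a polynomial $B$ satisfies $B(p(t),v(t))=0$ for all $t$, then $\mathbb E\|\Pi B(p,Y)\|_2^2\le K\varepsilon^2T$.*

*Proof:* Fix $t\in I$, and average the identity $B(p(t'),v(t'))=0$ over $t'\in I$. In the Taylor expansion around $(p(t),\bar v)$, the term linear in $v-\bar v$ averages to zero. Hence,

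$$
|B(p(t),\bar v)|\le K\varepsilon+\frac K\varepsilon\int_I\|v-\bar v\|^2 .
$$

By (5), this has second moment at most $K\varepsilon^2$. So do the terms of order two or more in $Z$ in the expansion of $B(p,\bar v+Z)$. These terms contribute at most $K\varepsilon^2T$.

It remains to consider $\partial_vB(p,\bar v)Z$. Given $p$ and $v$, this term has zero mean and is independent across intervals. Its inner product with $e_l$ has variance at most $K\varepsilon\sum_I(\int_I|e_l|)^2\le K\varepsilon^2$. Summing over $l$ proves the lemma. ∎

**Lemma 2.** *Let $G$ be a vector of polynomials with $G(p(t),v(t))=0$ for all $t$. Let $\mathsf A$ be the symmetric operator on $\mathcal P^M$ with quadratic form*

$$
f\mapsto\int_0^T\|\partial_pG(p(t),v(t))\,f(t)\|^2dt.
$$

*If $\mathbb E\ln\det\mathsf A\ge-KT$ for all integers $T$, then $C(\rho)\ge M\ln\rho-O(1)$.*

*Proof:* Let $B=(\partial_pG)^{\mathsf T}G$, and let $\nu\ge1$ bound its degree. Let $\lambda$ be uniform on $[0,\varepsilon]$ and independent of all else. Define a polynomial map on $\mathcal P^M$ by

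$$
\mathcal F(p')=\Pi B(p',Y)+\lambda p'.
$$

By Lemma 1, $\mathbb E\|\mathcal F(p)\|_2^2\le K\varepsilon^2T$.

By Bézout's theorem, each value of $\mathcal F$ has at most $\nu^d$ preimages with nonsingular Jacobian. Let $\varphi$ be the density of $\mathcal N(0,\varepsilon^2I_d)$. By the area formula, $\nu^{-d}\varphi(\mathcal F(p'))|\det\mathcal F'(p')|$ integrates over $p'$ to at most one. Using this function as an auxiliary posterior density, we obtain

$$
h(p\mid Y)=h(p\mid Y,\lambda)\le d\ln\varepsilon+KT-\mathbb E\ln|\det\mathcal F'(p)|. \tag{6}
$$

Write $\mathcal F'(p)=\mathsf A_Y+\lambda I$, where $\mathsf A_Y=\Pi\,\partial_pB(p,Y)\,\Pi$. This operator is symmetric because $B$ is the gradient of $\|G\|^2/2$ with respect to $p$. Since $G(p,v)=0$, we also have $\mathsf A=\Pi\,\partial_pB(p,v)\,\Pi$.

Let $\mu_i$ and $a_i$ be the ordered eigenvalues of $\mathsf A_Y$ and $\mathsf A$. The Hoffman–Wielandt inequality, the bound $\sum_le_l^2\le2$, and (5) give

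$$
\mathbb E\sum_i(\mu_i-a_i)^2\le2\,\mathbb E\int_0^T\|\partial_pB(p,Y)-\partial_pB(p,v)\|_{\mathrm F}^2\,dt\le K\varepsilon T. \tag{7}
$$

Direct integration shows that $\mathbb E_\lambda\ln|\mu_i+\lambda|\ge\ln\max\{|\mu_i|,\varepsilon\}-3$. Furthermore,

$$
-\ln\max\{|\mu_i|,\varepsilon\}\le\ln2+4\ln^-a_i+4\varepsilon^{-1/2}\ln(1/\varepsilon)\,(\mu_i-a_i)^2. \tag{8}
$$

Indeed, (8) is immediate if $|\mu_i-a_i|\le a_i/2$ or if $a_i\le\varepsilon^{1/4}$. In the remaining case, the last term exceeds $\ln(1/\varepsilon)$.

Since $a_i\le K$, the hypothesis implies that $\mathbb E\sum_i\ln^-a_i\le KT$. Summing (8) and using (7), we obtain $-\mathbb E\ln|\det\mathcal F'(p)|\le KT$. By (4) and (6),

$$
I(x;y)\ge I(p;Y)\ge\tfrac12M(2T-1)\ln\rho-KT.\qquad∎
$$

In particular, suppose that $p(t)=Q(v(t))$ for a vector $Q$ of polynomials. Then Lemma 2 applies with $G=p-Q(v)$ and $\mathsf A=I$.

### C. Common Oscillators

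*Lower bound:* Let $R=\operatorname{rank}\mathbf H$. With a CLO at the transmitter, a precoder commutes with $\Phi$. Choose an $M\times R$ precoder of norm at most one such that $R$ rows of the resulting channel matrix form a nonzero multiple of the identity. Each $p_m$ is then a multiple of some $|v_i|^2$.

With a CLO at the receiver, keep $R$ independent columns of $\mathbf H$ and let $\mathbf H^+$ be their left inverse. Then $p=|\mathbf H^+v|^2$. In both cases, Lemma 2 applies with $R$ inputs.

*Upper bound:* With a CLO at the transmitter, a receiver that knows the phases can undo them. This leaves the Gaussian channel with matrix $\mathbf H$, whose capacity is $R\ln\rho+O(1)$.

## Appendix B: Proof of Theorem 2

For the first claim, we discard the other antennas and assume that $\mathbf H$ is $M\times M$ and regular.

### A. A Polynomial Relation

The $2M$ components of $\Xi$ are polynomials in $2M$ real variables, and their Jacobian determinant vanishes identically. By the Jacobian criterion, they are algebraically dependent. Let $G_0\ne0$ be a real polynomial of least degree with $G_0\circ\Xi=0$.

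By minimality, $(\nabla G_0)\circ\Xi$ is not identically zero, so it is nonzero on a dense set. It is also normal to the range of the differential of $\Xi$. Let $c(u)$ consist of its first $M$ components.

The conditions in the definition of regularity are preserved by a common scaling of the $M$ points, and by small perturbations of their phases and common moduli. We may therefore choose points with common intensity $p^\circ$, $\sum_mp_m^\circ\le1/2$, at which the vectors $c(u)$ are linearly independent.

Choose $\delta_0$ small. For every unit vector $b\in\mathbb R^M$ and every $p$ with $\max_m|p_m-p_m^\circ|\le\delta_0$, consider $b^{\mathsf T}c(u)$ on the torus $|u|^2=p$. It is a trigonometric polynomial of bounded degree, whose maximum modulus lies between $1/K$ and $K$.

Mahler's inequality [15] implies that, for a trigonometric polynomial $Q$ on a torus, the mean of $\ln|Q|$ is at least $\ln\max|Q|-K$. The constant depends only on the degree and the dimension. Hence, the mean of $\ln^-|b^{\mathsf T}c(u)|$ is bounded. It follows that, whenever the phases of $u$ have a joint density bounded by a constant,

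$$
\mathbb E\ln|b^{\mathsf T}c(u)|\ge\ln\|b\|-K\qquad\text{for all }b\in\mathbb R^M. \tag{9}
$$

### B. The Determinant

We apply Lemma 2 with $G(p,v)=G_0(p,|v|^2)$. For $t_0\in[0,T/d)$, let $t_k=t_0+kT/d$, $k=0,\dots,d-1$. Let $\mathsf E$ be the $d\times d$ matrix with entries

$$
\mathsf E_{k,(m,l)}=c_m(u(t_k))\,e_l(t_k).
$$

Then $\mathsf A$ is the average of $(T/d)\mathsf E^{\mathsf T}\mathsf E$ over $t_0$. Since $\ln\det$ is concave, it suffices to show that $\mathbb E\ln|\det\mathsf E|\ge-Kd$ for each $t_0$.

Condition on the input. For $k=d-1,\dots,0$ in turn, replace the vector $c(u(t_k))$ in row $k$ by the standard basis vector with index $1+(k\bmod M)$. Just before step $k$, the determinant equals $b^{\mathsf T}c(u(t_k))$, where $b$ depends only on the phases at $t_0,\dots,t_{k-1}$. Just after that step, it equals one coordinate of $b$.

Since $T/d\ge1/(2M)$, the transmit phases at $t_k$ have a bounded conditional density given the earlier ones. By (9), each step increases the expected logarithm of the modulus of the determinant by at most $K$.

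After a permutation of its rows, the final matrix is block diagonal. Each block is $[e_l(t_k)]$ evaluated at $d_1$ equispaced points, which is $\sqrt{d_1/T}$ times an orthogonal matrix. The final determinant thus has modulus at least one. This proves the first claim.

### C. Almost Every Matrix Is Regular

For $M=1$, every nonzero matrix is regular. For $M\ge2$, parametrize $u$ by its intensities $p$ and phases $\phi$, and set $q=|\mathbf Hu|^2$. The differential of $\Xi$ has rank $2M-1$ if and only if $\partial q/\partial\phi$ has rank $M-1$. The normal vector is then determined by

$$
\lambda^{\mathsf T}\,\partial q/\partial\phi=0,\qquad c=-(\partial q/\partial p)^{\mathsf T}\lambda. \tag{10}
$$

Consider $(\mathbf Hu)_i=u_i+\alpha e^{j\pi/(2M)}u_{i+1}$, with cyclic indices and small $\alpha>0$. At $p=(1,\dots,1)$,

$$
q_i=1+\alpha^2+2\alpha\cos\psi_i,\qquad\psi_i=\phi_{i+1}-\phi_i+\pi/(2M).
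$$

The only constraint on the $\psi_i$ is that they sum to $\pi/2$. For the $m$th point, take $\psi_m=0$ and $\psi_i=\pi/(2M-2)$ for $i\ne m$. There the rank is $M-1$, the vector $\lambda$ is the $m$th standard basis vector, and $c=-\lambda+O(\alpha)$. Hence, this matrix is regular.

Keep these $M$ points fixed and let $\mathbf H$ vary. Fix one phase, and take as normal vectors the signed maximal minors of the resulting $2M\times(2M-1)$ Jacobians. The determinant of the $M$ vectors $c$ is then a polynomial in $(\operatorname{Re}\mathbf H,\operatorname{Im}\mathbf H)$. It is not identically zero, and $\mathbf H$ is regular wherever it does not vanish. Together with (3), this completes the proof.

## Appendix C: Proof of Theorem 3

### A. Reductions and the Cases with Prelog 2

Assume that $z_1\ne0$. With $r_m=\sqrt{p_m}$ and $\psi=\arg u_1-\arg u_2$,

$$
|v_i|^2=|h_{i1}|^2p_1+|h_{i2}|^2p_2+2r_1r_2\operatorname{Re}(z_ie^{j\psi}). \tag{11}
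$$

Suppose that some ratio, say $z_2/z_1$, is not real. Consider the first two rows at the two values of $\psi$ for which $z_1e^{j\psi}$ is real. There, $\partial|v_2|^2/\partial\psi\ne0$, and (10) gives $\lambda=(1,0)$ and

$$
-c=(|h_{11}|^2,|h_{12}|^2)\pm|z_1|(r_2/r_1,\;r_1/r_2).
$$

These two vectors are independent if $|h_{11}|r_1\ne|h_{12}|r_2$. The submatrix is thus regular, and $\eta=2$ by Theorem 2 and (3).

In all other cases, multiplying rows and columns by constant phases makes $\mathbf H$ real, with $h_{11},h_{12}>0$. The uniform initial phases absorb these factors.

If $D\ge3$, three pairwise nonproportional rows in (11) give an invertible Vandermonde system for $(p_1,p_2,r_1r_2\cos\psi)$. Then $p$ is a polynomial in $v$, and $\eta=2$ by Lemma 2 and (3).

If $D=2$, let the first two rows form an invertible matrix $\mathbf H_2$, and set $\Lambda=\operatorname{diag}(h_{21}h_{22},-h_{11}h_{12})$. The matrix $\Gamma=\mathbf H_2^{\mathsf T}\Lambda\mathbf H_2$ is diagonal and nonzero. This gives the conservation law

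$$
\Lambda_{11}|v_1|^2+\Lambda_{22}|v_2|^2=\Gamma_{11}p_1+\Gamma_{22}p_2. \tag{12}
$$

If $D=1$, set $\Gamma=0$.

From now on, $D\in\{1,2\}$ and $\eta_D=5/3+(D-1)/6$. We let $\kappa$ be a small negative power of two, and set

$$
\rho=\kappa^{-6},\qquad\tau=\kappa^2,\qquad t_k=k\tau.
$$

The intervals $J_k=[t_k,t_{k+1})$ are called *slots*. The sampling intervals of Appendix A have length $\varepsilon=\kappa^3$.

### B. Lower Bound

We use the input and receiver of Appendix A, with $h_{11}\sqrt{p_1^\circ}\ne h_{12}\sqrt{p_2^\circ}$.

**Lemma 3.** *For every $\gamma>0$, there are $\delta_0>0$ and an integer $\ell$ such that the following holds for all large $\rho$ and all multiples $T$ of $\ell$. There is a discrete random variable $S$ with $H(S)\le13\gamma T\ln\rho$ such that $(Y,S)$ determines a set that contains $p$ and has sup-norm diameter at most $K\kappa^{5/2}\ln^8\rho$.*

We first deduce the lower bound. A set of sup-norm diameter $\zeta$ in $\mathcal P$ has volume at most $(K\zeta)^{d_1}$. Hence,

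$$
h(p\mid Y)\le2d_1\ln(K\kappa^{5/2}\ln^8\rho)+H(S).
$$

Together with (4), this gives a prelog of at least $5/3-13\gamma$.

For $D=2$, rotate $(p_1,p_2)$ to coordinates $(q,q^\perp)$, where $q$ is proportional to the right-hand side of (12). By Lemma 1 applied to (12), $q$ can be estimated from $Y$ with mean squared $L^2$ error at most $K\varepsilon^2T$. Using Lemma 3 only for $q^\perp$, we obtain

$$
h(p\mid Y)\le d_1\ln(K\varepsilon)+d_1\ln(K\kappa^{5/2}\ln^8\rho)+H(S).
$$

This gives a prelog of at least $11/6-13\gamma$. We then let $\gamma\to0$.

The proof of Lemma 3 has five steps.

*1) Visits to the envelopes.* Define

$$
b_\pm(p)=(h_{11}r_1\pm h_{12}r_2)^2,\qquad a(p)=h_{11}h_{12}r_1r_2.
$$

Let $\psi_+$ and $\psi_-$ be the representatives of $\psi$ and $\psi-\pi$ in $(-\pi,\pi]$. By (11),

$$
\pm\bigl(b_\pm(p)-|v_1|^2\bigr)=2a(p)(1-\cos\psi_\pm). \tag{13}
$$

All probabilities below are conditional on $p$, and the bounds are uniform in $p$. The process $\psi$ is a Wiener process on the circle with some diffusion coefficient $\sigma^2>0$ and uniform marginals. Its drift is deterministic and bounded independently of $\delta_0$.

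Divide $[0,T]$ into *blocks* of length $\ell$, and each block into *cells* of length $\delta_1$, a negative power of two. For a given sign, call a cell *good* if $|\psi_\pm|\le\kappa$ on a subset of the cell of measure at least $\kappa/\ln\rho$. We claim that $\ell$ and $\delta_1$ can be chosen, independently of $\delta_0$, so that for large $\rho$ each block has at least $4\ell+4$ good cells with probability at least $1-\gamma$.

In each unit interval, $\psi$ makes more than a full turn with probability bounded away from zero, independently of the past. Choose $\ell$ so that $\psi_\pm$ vanishes inside the block with probability at least $1-\gamma/2$.

Suppose first that there is no drift. Almost surely on this event, the local time at zero is a nonzero atomless measure on the block [18, Ch. VI]. The number of cells with positive local time therefore tends to infinity as $\delta_1\to0$. Each such cell is good for all large $\rho$, because its occupation time divided by $\kappa$ has a positive limit. The probability of a zero with too few good cells can thus be made arbitrarily small.

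With drift, the law of $\psi$ on the block has a Girsanov density whose second moment is at most $e^{K\ell}$. The Cauchy–Schwarz inequality then proves the claim.

For each block and sign, we *mark* $2\ell+1$ pairwise nonadjacent cells, none of them the last cell of the block. We choose them all good whenever this is possible.

*2) Interpolation.* We use the following special case of Beurling's sampling theorem [16]. Let $\mathcal S\subset\mathbb R$ be $\delta_1$-separated, with $2\ell+1$ points in each interval $[i\ell,(i+1)\ell)$. Then every $f\in\mathcal P$ satisfies

$$
\sup_{\mathbb R}|f|\le K\sup_{\mathcal S}|f|, \tag{14}
$$

where $K$ depends only on $\ell$ and $\delta_1$.

To see this, suppose that (14) fails for every $K$. Normalize the counterexamples, and shift them by multiples of $\ell$ so that their maxima lie in $[0,\ell]$. A subsequence converges to a nonzero entire function with $|f(z)|\le e^{2\pi|\operatorname{Im}z|}$ and at least $(4+2/\ell)R-K$ zeros in $[-R,R]$. Jensen's formula gives $(4+2/\ell)R\le4R+o(R)$, a contradiction.

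Suppose now that two admissible intensities $p'$ and $p''$ satisfy $|b_\pm(p')-b_\pm(p'')|\le\zeta$ at some point of every marked cell, for the corresponding sign. At that point,

$$
|\nabla b_\pm(p^\circ)^{\mathsf T}(p'-p'')|\le\zeta+K\delta_0\|p'-p''\|_\infty.
$$

The two gradients are linearly independent by the choice of $p^\circ$. Extend the points periodically and apply (14) for each sign. This gives $\|p'-p''\|_\infty\le K\zeta+K\delta_0\|p'-p''\|_\infty$, with $K$ independent of $\delta_0$. We fix $\delta_0$ so small that

$$
\|p'-p''\|_\infty\le K\zeta. \tag{15}
$$

*3) A coarse test.* Fix a block and a sign. For admissible $p'$, define

$$
R_k(p')=\pm\tau^{-2}\int_{J_k}\bigl(b_\pm(p')-|Y_1|^2\bigr)dt,\qquad n_k=\mp\tau^{-2}\int_{J_k}2\operatorname{Re}(\bar v_1^*Z_1)\,dt.
$$

Given the phases, the $n_k$ are independent zero-mean Gaussian variables with variance at most $K\varepsilon^2/\tau^3=K$.

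Let $\Omega$ be the event that the following bounds hold throughout the block:

- $|n_k|\le\ln\rho$ and $|Z_1|\le\sqrt\varepsilon\ln\rho$;
- every oscillator phase varies by at most $\sqrt\varepsilon\ln\rho$ on each sampling interval, and by at most $\kappa\ln\rho$ on each slot.

Gaussian tail bounds give $\Pr\{\Omega\}\to1$. On a sampling interval, $\int|\bar v_1|^2=\int|v_1|^2-\int|v_1-\bar v_1|^2$. Hence, by (13), on $\Omega$,

$$
R_k(p)=\tau^{-2}\int_{J_k}2a(p)(1-\cos\psi_\pm)\,dt+n_k+O(\kappa\ln^2\rho). \tag{16}
$$

We say that $p'$ passes the *coarse test* in a cell $Q$ if

$$
\Bigl|\min_{J_k\subset Q}R_k(p')\Bigr|\le\ln^3\rho.
$$

On $\Omega$, the true $p$ passes in every good cell. Indeed, (16) is always at least $-K\ln\rho$, and it is at most $K\ln^2\rho$ in a slot where $|\psi_\pm|\le\kappa$ at some time.

For two candidates $p'$ and $p''$, the difference of the two minima lies between the extreme values of $\pm(b_\pm(p')-b_\pm(p''))/\tau$ on $Q$. If both pass, continuity gives a point of $Q$ where

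$$
|b_\pm(p')-b_\pm(p'')|\le2\tau\ln^3\rho. \tag{17}
$$

*4) A fine test.* This test compares the distance from the envelope with the local quadratic variation. It is related to volatility estimation from noisy samples [17].

Fix a maximal $\tau$-separated set of admissible intensities in the sup norm, and let $\hat p$ be its point nearest to $p$. Note that $\hat p$ is a function of $p$ alone. Define

$$
X_k=\frac{R_k(\hat p)}{\sigma^2a(\hat p(t_k))},\qquad\Delta_k(p')=\frac{R_k(\hat p)-R_k(p')}{\sigma^2a(\hat p(t_k))}.
$$

The numbers $\Delta_k(p')$ do not depend on $Y$. Since $\|\hat p-p\|_\infty\le\tau$, Bernstein's inequality gives $|\Delta_k(p)|\le K$ and $|\Delta_{k+1}(p)-\Delta_k(p)|\le K\tau$.

For a standard Wiener process $B$ and a real number $W$, let $S_i=\int_i^{i+1}(W+B(t))^2dt$. Then $\mathbb ES_0=W^2+1/2$. Moreover, $\mathbb E[\int_i^{i+1}B\int_l^{l+1}B]=i+1/2$ for $i<l$, and odd moments of $B$ vanish. Therefore,

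$$
\mathbb E[(S_2-S_1)(S_3-S_0)]=4W^2+\text{const}.
$$

It follows that $\alpha_0=\mathbb E[S_0-\frac14(S_2-S_1)(S_3-S_0)]$ does not depend on $W$. Set

$$
U_k=X_k-\tfrac14(X_{k+2}-X_{k+1})(X_{k+3}-X_k)-\alpha_0.
$$

Call $k$ *selected* if the slots $J_{k-1},\dots,J_{k+3}$ lie in $Q$ and $X_{k-1}\le\ln^3\rho$. Let $N_Q$ be the number of selected indices. We say that $p'$ passes the *fine test* in $Q$ if $N_Q\ge1$ and

$$
\Bigl|\frac1{N_Q}\sum_{k\text{ selected}}\bigl(U_k-\Delta_k(p')\bigr)\Bigr|\le\sqrt\kappa\,\ln^8\rho. \tag{18}
$$

Suppose that $p'$ and $p''$ both pass. The mean value theorem for positively weighted averages gives a point of $Q$ where

$$
|b_\pm(p')-b_\pm(p'')|\le K\kappa^{5/2}\ln^8\rho. \tag{19}
$$

We next show that the probability that $Q$ is good and $p$ fails (18) tends to zero. Let $W_k=\psi_\pm(t_k)/(\sigma\kappa)$. On $\Omega$, (16) has two consequences. First, a selected $k$ satisfies $|W_k|\le\ln^2\rho$. Second, every slot in which $|\psi_\pm|\le\kappa$ at some time is selected, except for four slots at the ends of $Q$. Hence, $N_Q\ge1/(2\kappa\ln\rho)$ in a good cell.

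Form $S_0,\dots,S_3$ from $W=W_k$ and from the driftless increments of $\psi$ after $t_k$, rescaled by $\tau$ in time and by $\sigma\kappa$ in space. On $\Omega$, for selected $k$ and $0\le i\le3$, (16) gives

$$
X_{k+i}=\Delta_k(p)+S_i+\frac{n_{k+i}}{\sigma^2a(\hat p(t_{k+i}))}+O(\kappa\ln^K\rho). \tag{20}
$$

Here, the drift contributes $O(\kappa)$ to the rescaled path. The quartic term of the cosine and the replacement of $a(p)$ by $a(\hat p)$ contribute $O(\kappa^2\ln^K\rho)$.

Let $U_k^\circ$ be $U_k$ computed from (20) without the error term. Condition on the phases and the additive noise up to time $t_k$, which determine whether $k$ is selected. The product in $U_k^\circ$ involves four distinct noise variables. Therefore, $U_k^\circ-\Delta_k(p)$ has conditional mean zero and conditional variance at most $K(1+W_k^4)$. It is determined by time $t_{k+4}$.

Sum $U_k^\circ-\Delta_k(p)$ over the selected $k$ with $|W_k|\le\ln^2\rho$. This sum splits into four martingales according to $k\bmod4$. The cell has at most $\kappa^{-2}$ slots, and $\Pr\{|W_k|\le\ln^2\rho\}\le K\kappa\ln^2\rho$. The second moment of the sum is thus at most $K\kappa^{-1}\ln^{10}\rho$.

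By Chebyshev's inequality, the sum has modulus at most $\kappa^{-1/2}\ln^6\rho$ with probability tending to one. Dividing by $N_Q$ and restoring the error in (20) proves (18).

*5) The side information.* The variable $S$ consists of four parts.

1. The marked cells. These cost at most $KT$ nats.
2. For each marked cell, a flag indicating whether $p$ passes the coarse test. If it fails, we add the value of $p$ at the left endpoint of the cell to accuracy $\kappa^3$, which costs $\ln\rho+K$ nats.
3. The identity of $\hat p$. By (15) and (17), the admissible intensities consistent with $Y$ and the first two parts form a set of diameter at most $K\tau\ln^3\rho$. A volume comparison leaves at most $(K\ln^3\rho)^d$ possibilities for $\hat p$.
4. The flags and replacement values for the fine test, as in the second part.

Each block involves $4(2\ell+1)\le12\ell$ tests, each of which fails with probability at most $\gamma+o(1)$. Hence, $H(S)\le13\gamma T\ln\rho$ for large $\rho$. By (15) and (19), the admissible intensities consistent with $(Y,S)$ form a set of the required diameter. This proves Lemma 3. ∎

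### C. Upper Bound

We approximate an arbitrary input $x$ by a waveform $\tilde x$ from a countable family. Let $P_x$ be the output law for input $x$. Since $\tilde x$ is a function of $x$,

$$
I(x;y)\le H(\tilde x)+I(x;y\mid\tilde x)\le H(\tilde x)+\mathbb E\,\mathrm{KL}(P_x\,\|\,P_{\tilde x}). \tag{21}
$$

Fix $\beta\in(0,1/2)$. The constants $K$ may now depend on $\beta$. Divide $[0,T]$ into blocks of length $\ell=\lceil\rho^\beta\rceil$. For the block that starts at $b\ell$, let $A_b$ be the least integer $A\ge\ell$ such that

$$
\|x(t)\|\le A\,(1+|t-b\ell|)\qquad\text{for all }t. \tag{22}
$$

A bandlimited function is its own convolution with a fixed Schwartz function. Hence, $x'$ satisfies (22) with $KA$ in place of $A$. By the Cauchy–Schwarz inequality, we also have

$$
A_b^2\le K\ell^2+K\int\|x(t)\|^2(1+|t-b\ell|)^{-2}dt.
$$

The average of $\mathbb EA_b^2$ over the blocks is therefore at most $K\ell^2$.

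We treat the block $[0,\ell]$, on which $\|x\|+\|x'\|\le KA^2$. Set

$$
\zeta=\kappa^{5/2}A^{-3},\qquad\mu=(\rho A)^{\beta/2},\qquad P=\ell+2\mu\le3A.
$$

Let $V\subset L^2[0,P]$ be the space of complex trigonometric polynomials of period $P$ with frequencies of modulus at most $(1+\beta)/2$. Its complex dimension is $n\le(1+\beta)P+1$.

**Lemma 4.** *For large $\rho$ and each $A\ge\ell$, there is a family of at most*

$$
\exp\bigl(n[\eta_D\ln\rho+24\ln A+K]\bigr)
$$

*waveforms with the following property. For every input satisfying (22), the family contains an $\tilde x$ such that $\delta=\tilde x-x$ and $r=\min\{|x_1|,|x_2|\}$ satisfy, on $[0,\ell]$,*

$$
\|\delta\|+\|\delta'\|\le K\zeta,\qquad\int_0^\ell\frac{\|\delta\|^2}{r+\kappa}\,dt\le K\zeta^2, \tag{23}
$$

$$
|\operatorname{Re}(x^*\Gamma\delta)|\le K\sqrt\kappa\,\zeta\,(\|\Gamma x\|+\kappa). \tag{24}
$$

*Proof:* We first reduce to trigonometric polynomials. Convolve the indicator of $[-\mu,\ell+\mu]$ with a Schwartz function that has integral one and spectrum in $[-\beta/2,\beta/2]$. Multiply $x$ by the result and periodize with period $P$. This gives an element of $V^2$ bounded by $KA^2$.

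On $[0,\ell]$, this element and its derivative differ from $x$ and $x'$ by $O(A^2\mu^{-k})$ for every fixed $k$. For large $\rho$, the difference is thus at most $\zeta^2$, which is harmless in (23) and (24). It suffices to cover the set $\mathcal K=\{x\in V^2:\|x\|_\infty\le KA^2\}$.

Let $\varpi(z)=1+1/(|z|+\kappa)$, and define

$$
\varpi_x=\varpi(x_1)+\varpi(x_2)-1,\qquad\|\delta\|_x^2=\int_0^P\varpi_x\|\delta\|^2dt.
$$

For $\delta\in V^2$, we have $\|\delta\|_\infty\le\sqrt3\,\|\delta\|_x$. Since $\zeta\ll\kappa$, the weight changes by at most a factor of two on the ball $\mathcal B_x=\{x+\delta:\|\delta\|_x\le\zeta\}$. Choose a maximal family of disjoint balls with centers in $\mathcal K$. Every $x\in\mathcal K$ then has a center $\hat x$ with $\|\hat x-x\|_x\le3\zeta$.

To count the centers, let $\Pi_V$ be the projection onto $V$, and equip $V^2$ with the measure $\det(\Pi_V\varpi_x\Pi_V)^2\,dx$. Each ball has measure at least $2^{-2n}\zeta^{4n}\pi^{2n}/(2n)!\ge(2n)^{-2n}\zeta^{4n}$.

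For positive semidefinite matrices, $\det(I+\mathsf P+\mathsf Q)\le\det(I+\mathsf P)\det(I+\mathsf Q)$. Also, $(\Pi_V\varpi\Pi_V)^2\preceq\Pi_V\varpi^2\Pi_V$. Hence,

$$
\det(\Pi_V\varpi_x\Pi_V)^2\le\prod_{m=1}^2\det\bigl(\Pi_V\varpi(x_m)^2\Pi_V\bigr).
$$

For an orthonormal basis $\{e_l\}$ of $V$, Andréief's identity gives

$$
\det\bigl(\Pi_V\varpi(f)^2\Pi_V\bigr)=\frac1{n!}\int_{[0,P]^n}|\det[e_l(s_k)]|^2\prod_{k=1}^n\varpi(f(s_k))^2\,ds.
$$

The factor $|\det[e_l(s_k)]|^2$ is the real Jacobian of the map $f\mapsto(f(s_1),\dots,f(s_n))$. Integrating over $\{f\in V:\|f\|_\infty\le KA^2\}$ therefore gives at most

$$
P^n\Bigl(\int_{|z|\le KA^2}\varpi(z)^2dz\Bigr)^n\le(KA^5)^n.
$$

The union of the balls thus has measure at most $(KA^5)^{2n}$. Since $n\le KA$, the number of centers is at most $(KA^3/\zeta)^{4n}=(KA^6\rho^{5/12})^{4n}$. Together with Bernstein's inequality, this proves the lemma for $D=1$.

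For $D=2$, consider the elements $x$ assigned to one center $\hat x$. The functions $x^*\Gamma x-\hat x^*\Gamma\hat x$ lie in a real space of dimension at most $2n$. They have norm at most $K\zeta$ in the norm $\sup_t|f|/(\|\Gamma\hat x\|+\kappa)$. Split them into at most $(K/\sqrt\kappa)^{2n}=(K\rho^{1/6})^n$ classes of diameter $\sqrt\kappa\,\zeta$ in this norm, and choose one member $\tilde x$ from each class.

Then (23) still holds. The bound (24) follows from $2\operatorname{Re}(x^*\Gamma\delta)=\tilde x^*\Gamma\tilde x-x^*\Gamma x-\delta^*\Gamma\delta$ and $\zeta\le\kappa^{3/2}$. ∎

We next show that a small change of the oscillator phases hides $\delta$. Collect all phases in $\omega\in\mathbb R^{N+2}$. Let $f(x,\omega)=\Theta\mathbf H\Phi x$ and $\mathsf J=\partial_\omega f(x,\omega)$. Define

$$
\Psi(x,\delta,\omega)=\min_{\xi\in\mathbb R^{N+2}}\Bigl\{\|f(\delta,\omega)+\mathsf J\xi\|^2+\kappa^2\|\xi\|^2\Bigr\}. \tag{25}
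$$

**Lemma 5.** *If $x,\delta\in\mathbb C^2$ satisfy (24) and $\omega$ is uniform, then*

$$
\mathbb E\Psi\le K\kappa\Bigl(\frac{\|\delta\|^2}{r+\kappa}+\zeta^2\Bigr).
$$

*Proof:* The function $\sqrt\Psi$ is a real seminorm in $\delta$, bounded by $K\|\delta\|$. This proves the claim when $r\le\kappa$. By symmetry, assume that $r=|x_2|>\kappa$.

If $D=2$, then $\|\Gamma x\|\ge\kappa/K$. By (24), the projection of $\delta$ onto the real line through $\Gamma x$ has norm at most $K\sqrt\kappa\,\zeta$, and contributes at most $K\kappa\zeta^2$. We may therefore assume that $\operatorname{Re}(x^*\Gamma\delta)=0$.

The rotation $\Theta$ does not affect $\Psi$, so we take $\Theta=I$. Let $u=\Phi x$, $v=\mathbf Hu$, and $\psi=\arg u_1-\arg u_2$, with $\sin\psi\ne0$. We shift $\phi_2$ by $\alpha$ and $\theta_i$ by $\alpha_i$. The first term in (25) vanishes if, for all $i$,

$$
\epsilon_i+j\alpha_iv_i=0,\qquad\text{where }\epsilon_i=(\mathbf H\Phi\delta)_i+j\alpha h_{i2}u_2. \tag{26}
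$$

Note that $|\operatorname{Im}(v_iu_2^*)|=|h_{i1}|\,|x_1|\,r\,|\sin\psi|$. By Cramer's rule, the equation for $i=1$ has a real solution with

$$
|\alpha|,|\alpha_1|\le K\|\delta\|/(r|\sin\psi|). \tag{27}
$$

If $D=2$, then

$$
\sum_{i\le2}\Lambda_{ii}\operatorname{Re}(v_i^*\epsilon_i)=\operatorname{Re}(x^*\Gamma\delta)=0.
$$

The first term is zero and $\Lambda_{22}\ne0$. Since $v_2\ne0$, a real $\alpha_2$ solves (26) for $i=2$.

This $\alpha_2$ also satisfies (27). If $h_{21}\ne0$, this follows on multiplying (26) by $u_2^*$ and taking real parts. If $h_{21}=0$, it follows on dividing (26) by $v_2=h_{22}u_2$. Every other row is proportional to one already treated and uses the same shift.

Comparing this solution with $\xi=0$, we obtain

$$
\Psi\le K\|\delta\|^2\min\{1,\kappa^2/(r\sin\psi)^2\}.
$$

Since $\psi$ is uniform, the mean of the minimum is at most $K\kappa/r$. ∎

*The divergence term in (21):* Fix $x$ and $\tilde x$. Let $\xi(t)$ be adapted to the phase noise, with $\xi(0)=0$ and bounded derivative. Set $\Upsilon=f(\tilde x,\omega+\xi)-f(x,\omega)$.

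By Girsanov's theorem [18, Ch. VIII], there is a probability measure under which $(\omega+\xi,\,w-\sqrt\rho\int\Upsilon)$ has the original law of $(\omega,w)$. Under this measure, $y$ has law $P_{\tilde x}$. The data-processing inequality gives

$$
\mathrm{KL}(P_x\,\|\,P_{\tilde x})\le\mathbb E\int_0^T\bigl(\rho\|\Upsilon\|^2+K\|\xi'\|^2\bigr)dt. \tag{28}
$$

We construct $\xi$ block by block. Let $\Psi_k$ and $\xi_k$ be the value and the minimizer of (25) at time $t_k$. Then

$$
\kappa^2\|\xi_k\|^2\le\Psi_k\le K\zeta^2.
$$

Set $\xi(0)=\xi(\ell)=0$ and $\xi(t_k)=\xi_{k-1}$ at the other grid points, and interpolate linearly. This process is adapted. Since $\tau^{-2}\kappa^{-2}=\rho$,

$$
\int_0^\ell\|\xi'\|^2dt\le K\rho\,\tau\sum_k\Psi_k. \tag{29}
$$

By Taylor's theorem,

$$
\|\Upsilon-f(\delta,\omega)-\mathsf J\xi\|\le K(A^2\|\xi\|^2+\zeta\|\xi\|)\le K\kappa\|\xi\|.
$$

On an interior slot $J_k$, $\xi(t)$ is a convex combination of $\xi_{k-1}$ and $\xi_k$. For $l\in\{k-1,k\}$ and $t\in J_k$, (23) gives

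$$
\|f(\delta(t),\omega(t))+\mathsf J(t)\xi_l\|\le\sqrt{\Psi_l}+K(\zeta+A^2\|\xi_l\|)\bigl(\tau+\|\omega(t)-\omega(t_l)\|\bigr).
$$

The increment of $\omega$ is independent of $\xi_l$ and has second moment at most $K\kappa^2$. The left-hand side thus has second moment at most $K(A^4\,\mathbb E\Psi_l+\kappa^2\zeta^2)$. On the two end slots, one of the two vectors is replaced by zero, which adds at most $K\zeta^2$.

Together with (29), this bounds the contribution of the block to (28) by

$$
K\rho\Bigl(A^4\,\tau\sum_k\mathbb E\Psi_k+\ell\kappa^2\zeta^2\Bigr). \tag{30}
$$

Within a slot, $r+\kappa$ changes by a factor of at most $KA^2$, and $\delta$ changes by at most $K\zeta\tau$. Lemma 5, (23), and $\ell\le A$ therefore give $\tau\sum_k\mathbb E\Psi_k\le KA^2\kappa\zeta^2$. Hence, (30) is at most $K\rho A^6\kappa\zeta^2=K$. The divergence term in (21) is at most $KT/\ell$.

*The entropy term in (21):* In each block, we describe $A$ and then the member of the family in Lemma 4. We have $H(A)\le K+2\,\mathbb E\ln A$. Averaged over the blocks, $\mathbb EA^2\le K\ell^2$. By Jensen's inequality, the block averages also satisfy

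$$
\mathbb E\ln A\le\beta\ln\rho+K,\qquad\mathbb E[\mu\ln(\rho A)]\le K\rho^{\beta/2+\beta^2}\ln\rho=o(\ell).
$$

Substituting these bounds into (21), we obtain

$$
C(\rho)\le(1+\beta)(\eta_D+24\beta)\ln\rho+o(\ln\rho).
$$

Letting $\beta\to0$ gives $\eta\le\eta_D$, which matches the lower bound and proves Theorem 3.
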